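\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sref}[1]{\S\ref{#1}}

\title{A normal form for symmetric unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The refined Jones polynomial of Eisermann and Lamm is an invariant of
symmetric union diagrams under symmetric Reidemeister moves. We strengthen it
to a complete invariant: every diagram has a unique normal form, which is a
weighted arc in a $3$-ball. It follows that symmetric equivalence is decidable.
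When flypes are allowed, we classify diagrams by a normal form that is unique
up to moving entire twist regions.

As applications we obtain a hyperbolic knot with infinitely many inequivalent
symmetric union diagrams, and prime knots with arbitrarily many diagrams that
remain inequivalent under flypes. These diagrams cannot be told apart by their
partial knots, by the refined Jones polynomial, or by the twisted knots of
Collari and Lisca.
\end{abstract}

\maketitle

\section{Introduction and outline of results}

A \emph{symmetric union diagram} is a knot diagram that is mirror symmetric
about a vertical axis, apart from the crossings on that axis, and that passes
through the axis in exactly two other points. Two such diagrams are
\emph{symmetrically equivalent}, written $D\sim D'$, if they are connected by
symmetric Reidemeister moves. They are \emph{flype equivalent}, written
$D\approx D'$, if they are connected by these moves and flypes along the axis.
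(The moves are recalled in \sref{sub:moves}.)

Given two diagrams, how can we tell whether they are equivalent? The known
invariants can prove that they are not. In this article we give a necessary
and sufficient condition, for each of the two relations.

\subsection{Motivation and background}

Symmetric unions go back to Kinoshita and Terasaka \cite{KT}, and in their
present generality to Lamm \cite{La}. They are ribbon knots. Boileau, Kitano
and Nozaki \cite{BKN} have recently found a ribbon knot that is not a symmetric
union, which settles the question of existence.

The question of uniqueness was raised by Eisermann and Lamm \cite{EL1}. The
main theorem of their article \cite{EL2} provides a two-variable refinement
$W_D(s,t)$ of the Jones polynomial that is invariant under symmetric moves.
With it they separated all pairs $D_n,D'_n$, $n\ge3$, in a family of diagrams
of two-bridge knots, except the pair $n=4$. Collari and Lisca obtained further
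invariants, and further infinite families of examples, from spin models
\cite{CL1}. In \cite{CL2} they showed that replacing every crossing on the axis
by $h$ crossings respects symmetric equivalence, which they call weak symmetric
equivalence. The resulting knots $K_h(D)$, $h\in\Z$, are therefore invariants,
and $K_2$ separates the remaining pair.

To our knowledge, neither a complete invariant nor a decision procedure has
been given. The difficulty is that a sequence of moves may create and cancel
any number of crossings on the axis.

\subsection{A complete invariant}

Let $B=\{(x,y,z)\mid x\ge0\}\cup\{\infty\}$. We call the sphere $\partial B$
the \emph{wall}. Diagrams lie in the plane $z=0$ and their axis is the $y$-axis.

\begin{definition}[chains]
A \emph{chain} of length $k\ge0$ is an embedded arc
\[
C=e_0\cup\gamma_1\cup e_1\cup\dots\cup\gamma_k\cup e_k\subset B .
\]
The \emph{strings} $e_i$ are disjoint properly embedded arcs. The
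\emph{contacts} $\gamma_i$ are arcs in the wall, and each carries a
\emph{weight} $n_i\in\Z$. Two chains are \emph{congruent} if a homeomorphism
of $B$ maps one to the other, respecting weights. They are \emph{isotopic} if
this homeomorphism can be chosen to preserve the orientation of $B$. It need
not fix the wall pointwise, nor preserve the direction of the arc.
\end{definition}

The right half of a diagram $D$ defines a chain $C_D$: each crossing on the
axis becomes a short contact along the axis, whose weight is the sign of the
crossing. To \emph{lift} a contact $\gamma$ is to push it slightly into the
interior of $B$, so that two strings become one. We write $C/\gamma$ for the
result. Lifting all contacts and closing the arc in the wall gives the
\emph{partial knot}.

\begin{definition}[reductions]
A string $e$ is \emph{flat} if there is a disc $\Phi\subset B$ with
$\Phi\cap C=e$ and $\partial\Phi=e\cup a$, where $a=\Phi\cap\partial B$ is an
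arc. For $k\ge1$ we consider two operations.
\begin{itemize}
\item[(Z)] Lift a contact of weight zero.
\item[(M)] Merge along a flat string $e_i$. If $0<i<k$, replace $e_i$ by $a$
and give the contact $\gamma_i\cup a\cup\gamma_{i+1}$ the weight $n_i+n_{i+1}$.
If $i=0$ or $i=k$, delete $e_i$ and the adjacent contact.
\end{itemize}
A chain is \emph{reduced} if neither operation applies.
\end{definition}

\begin{theorem}[normal form]\label{thm:main}
Applying \textup{(Z)} and \textup{(M)} to $C_D$ for as long as possible, in any
order, leads to a reduced chain $R(D)$ that is unique up to isotopy. We have
$D\sim D'$ if and only if $R(D)$ and $R(D')$ are isotopic.
\end{theorem}

In particular $R(D)$ determines $W_D$. A formula is given in \sref{sub:W}.

\begin{corollary}[minimal diagrams]\label{cor:min}
The sequence $(n_1,\dots,n_k)$ of weights of $R(D)$, up to reversal, is an
invariant of symmetric equivalence. The least number of crossings on the axis
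among all diagrams $D'\sim D$ is $|n_1|+\dots+|n_k|$.
\end{corollary}

\begin{theorem}[decidability]\label{thm:alg}
There is an algorithm that computes $R(D)$, and an algorithm that decides
whether $D\sim D'$.
\end{theorem}

\subsection{A flyping theorem}

For flype equivalence we replace (M) by a more general operation (F), defined
in \sref{sub:discs}. It applies whenever some properly embedded disc crosses
the chain just once, at a contact, or just twice, at two different contacts. A
chain is \emph{irreducible} if it has no such disc and no weight zero. A
\emph{transport} moves one contact, with all of its weight, to the other side
of a tangle. It preserves the length and the multiset of weights.

\begin{theorem}[classification with flypes]\label{thm:flype}
Let $X$ and $X'$ be any irreducible chains obtained from $C_D$ and $C_{D'}$ by
\textup{(Z)} and \textup{(F)}. Then $D\approx D'$ if and only if $X$ and $X'$
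are connected by transports and congruences. In particular the multiset of
weights of $X$ is an invariant of flype equivalence, and the sum of their
absolute values is the least number of crossings on the axis in the flype
class of $D$.
\end{theorem}

The statement resembles the flyping theorem for alternating diagrams \cite{MT}:
two equivalent minimal diagrams can be connected without making them more
complicated. Here complexity is measured on the axis.

\subsection{Applications and examples}

\begin{theorem}\label{thm:ex}
\leavevmode
\begin{enumerate}
\item[(a)] The hyperbolic pretzel knot $P(3,3,-3,-3,1)$ has infinitely many
symmetric union diagrams, no two of which are symmetrically equivalent.
\item[(b)] For every $N$ there is a prime knot with $N$ symmetric union
diagrams, no two of which are flype equivalent.
\end{enumerate}
Within each family all diagrams have the same partial knots, the same
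polynomial $W$, and the same knot $K_h$ for every $h\in\Z$.
\end{theorem}

Eisermann and Lamm \cite{EL1} proved that connected sum turns the flype classes
of pointed oriented diagrams into a monoid. It differs from the monoid of knots
in a basic respect.

\begin{corollary}\label{cor:sum}
The connected sum of symmetric union diagrams is not commutative, even up to
flype equivalence.
\end{corollary}

\subsection{Open questions}

The diagrams in Theorem \ref{thm:ex}(a) are all flype equivalent, and each
family in (b) is finite. Our algorithm treats only the relation $\sim$. We thus
leave the following questions open.

\begin{question}
Can one knot have infinitely many flype classes of symmetric union diagrams?
Is flype equivalence decidable?
\end{question}

\begin{question}
Can a reduced chain of positive length represent the trivial knot?
\end{question}

\subsection{How this article is organized}

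Section \ref{sec:chains} translates symmetric moves into operations on chains.
Section \ref{sec:normal} proves Theorems \ref{thm:main} and \ref{thm:alg},
Section \ref{sec:flypes} proves Theorem \ref{thm:flype}, and Section
\ref{sec:examples} contains the examples.

Several tools are borrowed. A chain with weights $\pm1$ is essentially one half
of a signed singular link in the sense of \cite[\S2.4]{EL2}. The uniqueness
proofs rest on Newman's diamond lemma \cite{Ne}, and the passage from
intersecting to disjoint discs in Section \ref{sec:flypes} follows the method
of Hog-Angeloni and Matveev \cite{HM}. The algorithm uses the recognition of
spatial graphs \cite{FMQS}, which builds on work of Haken and Matveev.

\section{Symmetric diagrams and chains}\label{sec:chains}

We work in the piecewise linear category. Diagrams are unoriented; the sign of
a crossing does not depend on the orientation of the knot. We identify diagrams
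that differ by a symmetric isotopy of the plane.

\subsection{Symmetric moves}\label{sub:moves}

The two points where a diagram meets the axis without a crossing are its
\emph{traversals}. The symmetric Reidemeister moves, pictured in
\cite[\S2.3]{EL2}, are the following moves and their inverses.
\begin{itemize}
\item A Reidemeister move off the axis is performed together with its mirror
image.
\item S2$\pm$ adds a mirror pair of crossings between the two strands of a
crossing on the axis, immediately to its left and right.
\item S2h, S3 and S4 exchange two neighbours on the axis, one passing over the
other on both sides. The neighbours are two traversals, a traversal and a
crossing, or two crossings, respectively. (This describes them up to moves off
the axis.)
\item S1 removes a curl whose crossing lies on the axis.
\item S2v cancels two consecutive crossings of opposite sign in a vertical
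twist on the axis.
\end{itemize}
For a \emph{flype}, take a symmetric tangle in a box on the axis, with two ends
at the bottom and two or none at the top. Turn it through $180^\circ$ about the
axis. This creates a crossing on the axis at each pair of ends, with opposite
signs if there are two pairs. (A flype with one pair of ends follows from one
with two pairs and S1: first move the traversal in the box to the top.)

\subsection{Drawing a chain}

The contacts and the two end points of a chain are its \emph{sites}. The next
lemma is the symmetric Reidemeister theorem of \cite[\S2.4]{EL2} in our
language. We include a proof, since it is only sketched there.

\begin{lemma}\label{lem:reid}
The chains $C_D$ and $C_{D'}$ are isotopic if and only if $D$ and $D'$ are
connected by symmetric Reidemeister moves other than \textup{S1} and
\textup{S2v}.
\end{lemma}

\begin{proof}
A move off the axis changes $C_D$ by an isotopy fixing the wall. The move
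S2$\pm$ turns a contact through $180^\circ$ in the wall, and S2h, S3, S4
exchange two neighbouring sites in the wall. In each case the strings are
dragged along, so the isotopy class is unchanged. Each such turn or exchange
can be realized by moves in either sense of rotation: for the inverse of a
given one, first insert a cancelling pair of braids off the axis.

Conversely, let $f$ be an orientation-preserving homeomorphism of $B$ with
$f(C_D)=C_{D'}$. We may assume that it is the identity near $\infty$. The sites
of both chains lie in a row on the axis. Since braid groups are generated by
exchanges of neighbours, $f|_{\partial B}$ is a product of the above exchanges
and turns, up to isotopy relative to the sites and sliding along the axis.
After performing the corresponding moves on $D$, we may assume that $f$ is the
identity on the wall. By the Alexander trick the two tangles of strings are
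then isotopic relative to the wall. Reidemeister's theorem for tangles supplies
the remaining moves off the axis.
\end{proof}

To \emph{draw} a chain $C$, isotope it so that its sites lie on the axis and
its strings project regularly. Add the mirror image, and replace each
$\gamma_i$ by a vertical column of $|n_i|$ crossings with the sign of $n_i$.
For $n_i=0$ the column consists of two vertical strands. Every diagram $D$ is a
drawing of $C_D$.

To \emph{divide} a contact is to push a short subarc of its interior off the
wall, which produces two contacts and a flat string. If $D$ is a drawing of
$C$, then $C_D$ arises from $C$ by lifting the contacts of weight zero and
dividing every other contact into $|n_i|$ contacts of weight $n_i/|n_i|$. This
depends only on the isotopy class of $C$. By Lemma \ref{lem:reid}, all drawings
of $C$ are symmetrically equivalent.

\subsection{Merging and lifting}

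We call an isotopy \emph{directed} if it respects the numbering of the strings.

\begin{lemma}\label{lem:flat}
Let $C'$ be obtained from $C$ by merging along $e_i$. The following statements
hold up to directed isotopy, when weights are ignored.
\begin{enumerate}
\item $C'=C/\gamma$ for each contact $\gamma$ adjacent to $e_i$.
\item If $0<i<k$, then $C$ is obtained from $C'$ by dividing the $i$-th
contact. If $i=0$ or $i=k$, it is obtained by attaching a short contact and a
small flat string at the corresponding end.
\end{enumerate}
\end{lemma}

\begin{proof}
The union $b$ of $a$ with the adjacent contacts is an arc in the wall. Move
$e_i$ across $\Phi$ until it is a slight push-off of $a$. A neighbourhood of
$b$ is then a standard half-ball, in which $b$ is a straight segment and the
other strings at its ends leave the wall perpendicularly. This gives (2).

Lifting $\gamma$ amounts to pushing the end portion $\gamma\cup a$ of $b$ off
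the wall. The same effect is achieved by sliding the foot of the next string
along that portion. This gives (1).
\end{proof}

By (1), the result of (M) does not depend on the disc $\Phi$. We can perform
(M) by lifting either adjacent contact and passing its weight across $e_i$. The
weight is discarded if it arrives at an end point.

\begin{proposition}\label{prop:dict}
We have $D\sim D'$ if and only if $C_D$ and $C_{D'}$ are connected by
isotopies, the operations \textup{(Z)} and \textup{(M)}, and their inverses.
\end{proposition}

\begin{proof}
The move S1 is an operation (M) at an end of the chain, and S2v is (M) followed
by (Z). The other moves are covered by Lemma \ref{lem:reid}.

For the converse we check that each operation preserves the equivalence class
of the drawings. For (Z) the two chains have a common drawing. For (M), draw
$C'$ and use Lemma \ref{lem:flat}(2) to draw $C$. If $0<i<k$, the drawing of
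$C$ shows a column of weight $n_i$ directly followed by one of weight
$n_{i+1}$, and moves S2v turn these into a column of weight $n_i+n_{i+1}$.
Otherwise it shows a column closed off by a small cap, which moves S1 remove.
\end{proof}

\section{Constructing the normal form}\label{sec:normal}

\subsection{Uniqueness}

The diamond lemma \cite{Ne} concerns a system of reductions with no infinite
sequence of steps. Suppose that any two one-step reductions of an object can be
reduced further to a common object. Then each class of the generated
equivalence relation contains exactly one object that cannot be reduced.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both (Z) and (M) decrease the length. By Proposition \ref{prop:dict} it
suffices to verify the hypothesis of the diamond lemma for isotopy classes of
chains. We say that (Z) \emph{involves} the lifted contact, and that (M)
involves the contacts adjacent to its string. Consider two reductions of $C$
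that do not use the same string or the same contact of weight zero.

\emph{No contact is involved in both.}
Perform each reduction as a lifting. A flat string remains flat when a contact
not adjacent to it is lifted, since the lifting takes place away from its disc.
So each reduction still applies after the other, and the two orders give the
same chain.

\emph{One is \textup{(Z)} at $\gamma$, and the other is \textup{(M)} involving
$\gamma$.}
Perform (M) by lifting $\gamma$. The weight passed on is zero, so the results
agree.

\emph{They merge along $e_{j-1}$ and $e_j$.}
Both results are $C/\gamma_j$, with the weight $n_j$ passed to one side or the
other. If $k=1$ they agree. Otherwise we may assume $j<k$, reversing the
direction if necessary. Let $e$ be the string of $C/\gamma_j$ formed from
$e_{j-1}$ and $e_j$. Lemma \ref{lem:flat}(1), applied to $e_j$, gives a
directed isotopy from $C/\gamma_j$ to $C/\gamma_{j+1}$. It maps $e$ to
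$e_{j-1}$, which is flat in $C/\gamma_{j+1}$. Hence $e$ is flat, and we can
merge both results along $e$. If $j>1$, the merged contact has weight
$n_{j-1}+n_j+n_{j+1}$ in both cases. If $j=1$, we delete $\gamma_2$, the only
contact whose weights could differ. Either way we reach a common chain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
The invariance is part of the theorem. For $C_{D'}$ the sum $\sum|n_i|$ is the
number of crossings of $D'$ on the axis, and reductions do not increase this
sum. A drawing of $R(D)$ attains the bound.
\end{proof}

\begin{remark}
One may prefer to identify a diagram with its image under a half-turn of the
plane, which exchanges the two halves. This reflects $C_D$ and keeps its
weights. Theorem \ref{thm:main} then holds with congruence in place of isotopy.
\end{remark}

\subsection{The algorithm}

We use the following result of Friedl, Munser, Quintanilha and Santos Rego.

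\begin{theorem}[\cite{FMQS}]\label{thm:graphs}
Given two finite piecewise linear graphs in $S^3$ with coloured vertices, one
can decide algorithmically whether an orientation-preserving piecewise linear
homeomorphism of $S^3$ maps one to the other, respecting vertices and colours.
\qed
\end{theorem}

\begin{lemma}\label{lem:recognize}
Directed isotopy of chains is decidable, with or without weights.
\end{lemma}

\begin{proof}
Let $p_0,\dots,p_{k+1}$ be the initial point of $C$, the midpoints of its
contacts, and its final point. Form $S^3$ by attaching to $B$ the cone over
$\partial B$ with apex $o$. Let $S$ be the cone over the points $p_i$, which is
a tree. Give the vertices $o,p_0,\dots,p_{k+1}$ of the graph $C\cup S$ the
colours $-1,0,\dots,k+1$. A directed isotopy of chains extends by coning to an
isomorphism of these graphs.

Conversely, take a regular neighbourhood $U$ of $S$ in the pair
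$(S^3,C\cup S)$, made of balls around the vertices and tubes around the edges.
Its exterior is a copy of $B$ containing the strings of $C$. For $1\le i\le k$
the ball around $p_i$ meets $\partial U$ in a disc containing two ends of
strings. Up to isotopy, $\gamma_i$ is the only arc in this disc that joins
them. By uniqueness of regular neighbourhoods, the coloured graph thus
determines the unweighted chain up to directed isotopy. Now apply Theorem
\ref{thm:graphs}, and compare the weights if required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We first decide whether a given string $e_i$ of a chain of positive length is
flat. Lift a contact adjacent to $e_i$, and apply to the result the
construction of Lemma \ref{lem:flat}(2). This gives a chain $C^i$ whose string
number $i$ is flat. If $e_i$ is flat, then Lemma \ref{lem:flat} gives a
directed isotopy from $C$ to $C^i$, ignoring weights. Conversely, such an
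isotopy shows that $e_i$ is flat. Flatness is therefore decidable by Lemma
\ref{lem:recognize}.

Each reduction is a lifting together with an addition of weights, so we can
compute $R(D)$. To compare $R(D)$ with $R(D')$, apply Lemma
\ref{lem:recognize} to both directions of $R(D')$.
\end{proof}

\section{Classification up to flypes}\label{sec:flypes}

A half-turn of a whole diagram about the axis can be realized by flypes
\cite[\S2.3]{EL2}. It replaces $C_D$ by its image under $z\mapsto-z$ and keeps
the weights. In this section we therefore consider chains up to congruence.

\subsection{Reducing discs and transports}\label{sub:discs}

\begin{definition}
A \emph{cut} of a chain $C$ is a properly embedded disc $\Delta\subset B$ that
meets $C$ transversally in one or two points, its \emph{marks}. Each mark lies
in the interior of a string or of a contact. A cut is a \emph{reducing disc} if
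all its marks lie on contacts, and no two lie on the same contact.
\end{definition}

To \emph{reflect along} a reducing disc $\Delta$, cut $B$ along $\Delta$ and
reglue by an orientation-reversing homeomorphism of $\Delta$ that fixes the
marks. The weights are kept. The homeomorphism is unique up to isotopy relative
to the marks, so the resulting chain $\mu_\Delta C$ is well defined, and
$\mu_\Delta^2C=C$. Reducing discs disjoint from $\Delta$ survive in
$\mu_\Delta C$, and reflections along disjoint discs commute.

\begin{definition}
Let $\Delta$ be a reducing disc that marks a contact $\gamma$ of weight $n$.
\begin{itemize}
\item[(F)] Apply $\mu_\Delta^n$, add $n$ to the weight of the other marked
contact if there is one, and lift $\gamma$.
\end{itemize}
We denote the result by $C[\Delta,\gamma]$. If $\Delta$ marks two contacts
$\gamma$ and $\gamma'$, then we say that $C[\Delta,\gamma']$ and
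$C[\Delta,\gamma]$ differ by a \emph{transport}.
\end{definition}

Let $n$ and $n'$ be the weights of $\gamma$ and $\gamma'$. The two results are
unchanged if we replace $C$ by $\mu_\Delta^{n'}C$ and these weights by $n+n'$
and $0$. Thus any transport from $X$ to $X'$ can be written as
\begin{equation}\label{eq:transport}
X=Y/\gamma',\qquad X'=Y[\Delta,\gamma],
\qquad\text{where $\gamma'$ has weight $0$ in $Y$.}
\end{equation}
In $X$ the disc $\Delta$ is a cut with one mark on $\gamma$ and one on a
string. We recover $Y$ by pulling the latter mark back to the wall, within an
arbitrarily thin neighbourhood of $\Delta$.

\begin{proposition}\label{prop:dictflype}
We have $D\approx D'$ if and only if $C_D$ and $C_{D'}$ are connected by
congruences, the operations \textup{(Z)} and \textup{(F)}, and their inverses.
\end{proposition}

\begin{proof}
First, (M) is a special case of (F). Indeed, the frontier of a small regular
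neighbourhood of the disc $\Phi$ is a reducing disc that marks the adjacent
contacts. The neighbourhood has a reflection fixing its part of the chain, so
reflecting along this disc has no effect. Lemma \ref{lem:flat}(1) now
identifies (F) with (M).

Suppose that $D'$ arises from $D$ by a flype. The right half of the box is
reflected by $z\mapsto-z$, and signs of crossings on the axis are kept. The
frontier of this half-box, placed through the new contacts, is a reducing disc
of $C_{D'}$. Applying (F) at a new contact undoes the reflection. If there is a
second new contact, then its weight becomes zero and we apply (Z). The result
is $C_D$. Together with Proposition \ref{prop:dict} this proves one implication.

Conversely, let $\Delta$ be a reducing disc of $C$. Draw $C$ so that one side
of $\Delta$ is the half-box $[0,1]\times[-1,1]^2$. Let the marked contacts run
along the axis through $y=-1$ and, if there are two, through $y=1$. Push the
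outside strings in the $x$-direction until none passes over or under the
half-box. The drawing now shows a tangle in a box, with a column at each pair
of ends. If $\gamma$ has weight $n$, then $|n|$ flypes and some moves S2v
remove its column and give a drawing of $C[\Delta,\gamma]$.
\end{proof}

\subsection{Two lemmas on discs}

\begin{lemma}\label{lem:disjoint}
Let $\Delta$ and $E$ be disjoint reducing discs of $C$ that mark a common
contact.
\begin{enumerate}
\item If they mark the same set of contacts, then $\mu_\Delta C=\mu_EC$.
\item Otherwise there is a reducing disc $G$, disjoint from both, that marks
exactly the contacts marked by just one of them. Reflecting along $G$ has the
same effect as reflecting along both $\Delta$ and $E$.
\end{enumerate}
The congruences in both statements respect each contact.
\end{lemma}

\begin{proof}
(1) On each marked contact, the segment between the two marks lies in the ball
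between $\Delta$ and $E$. These segments use up all the marks. Since $C$ is
connected, the ball contains nothing else of $C$. It is thus a product
$\Delta\times[0,1]$ in which $C$ is vertical, and the claim follows.

(2) Let $\sigma$ be the segment between the two marks on the common contact,
and let $U$ be a regular neighbourhood of $\Delta\cup\sigma\cup E$. This is a
ball. Its frontier consists of a copy of $\Delta$, a copy of $E$, and a third
disc $G$, which has the stated marks. The surface $U\cap\partial B$ is a pair
of pants. The set $C\cap U$ consists of two or three disjoint arcs in this
surface, which join different pairs of boundary circles. Hence $U$ has a
reflection that fixes these arcs and preserves each of the three discs.
Applying it changes each of the three gluing maps by a reflection, so
$\mu_\Delta\mu_E\mu_G$ acts trivially.
\end{proof}

\begin{lemma}\label{lem:surgery}
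Let $E$ be a reducing disc and let $\Delta$ be a cut with at most one mark on a
string. Suppose that they are in general position, with no common mark, and
that they intersect. Then there is a reducing disc $E'$ disjoint from $E$ such
that $E'\cap\Delta$ has fewer components than $E\cap\Delta$.
\end{lemma}

\begin{proof}
Suppose that $E\cap\Delta$ contains a circle. Choose one that is innermost on
$\Delta$. It bounds discs $d\subset\Delta$ and $d'\subset E$. The sphere
$d\cup d'$ lies in the interior of $B$ and meets $C$ at most once. Both end
points of $C$ lie outside it, so it misses $C$. We obtain $E'$ by pushing
$(E\setminus d')\cup d$ off $E$, towards the side of $d$, and off $d$.

Suppose now that $E\cap\Delta$ consists of arcs. They cut off at least two
outermost discs from $\Delta$. One of these, say $d$, contains no mark on a
string and at most one mark altogether. Its arc divides $E$ into discs $E_1$
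and $E_2$. Pushing $E_j\cup d$ off as before gives a disc that is disjoint from
$E$ and has fewer intersections with $\Delta$. Its marks correspond to those of
$E_j$ and $d$. We choose $j$ as follows.
\begin{itemize}
\item If $d$ has no mark, take an $E_j$ that has a mark.
\item If $d$ has a mark and some $E_j$ has none, take that one.
\item Otherwise $d$, $E_1$ and $E_2$ have one mark each. Those of $E_1$ and
$E_2$ lie on different contacts, so we can take an $E_j$ whose contact is not
the one marked by $d$.
\end{itemize}
In each case the result is a reducing disc.
\end{proof}

\subsection{Proof of the flyping theorem}

In this subsection a reduction means (Z) or (F).

\begin{proposition}\label{prop:nu}
One can assign to every chain $X$ a transport class $\nu(X)$ of irreducible
chains, in such a way that $\nu$ is invariant under reductions and transports,
and $X\in\nu(X)$ whenever $X$ is irreducible.
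\end{proposition}

\begin{proof}
We use induction on the length. Suppose that $\nu$ has been constructed, with
these properties, for chains of length less than $k$. Let $X$ have length $k$.
If $X$ is irreducible, let $\nu(X)$ be its transport class. Otherwise let
$\nu(X)$ be the value of $\nu$ on the result of one reduction of $X$.

\smallskip\noindent
\emph{Step 1: this value does not depend on the reduction.}
Two operations (Z) commute. The operation (Z) at $\gamma$ commutes with (F)
along $\Delta$ if $\Delta$ does not mark $\gamma$. If it does, then
$X/\gamma=X[\Delta,\gamma]$. The two reductions along a disc $\Delta$ with two
marks differ by a transport. Thus each reducing disc $\Delta$ gives a single
value $\nu_\Delta$, and it remains to prove that $\nu_\Delta=\nu_E$ for any two
reducing discs.

By Lemma \ref{lem:surgery}, $E$ and $\Delta$ are joined by a sequence of
reducing discs in which consecutive discs are disjoint. So we may assume that
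$\Delta\cap E=\emptyset$. If they mark the same contacts, we use Lemma
\ref{lem:disjoint}(1). If $\Delta$ marks a contact $\alpha$ not marked by $E$,
and $E$ marks a contact $\beta$ not marked by $\Delta$, then
\[
X[\Delta,\alpha][E,\beta]=X[E,\beta][\Delta,\alpha].
\]
In the remaining case, up to exchanging the discs, $E$ marks only a contact
$\gamma$, while $\Delta$ marks $\gamma$ and $\alpha$. Let $n$ and $m$ be their
respective weights. The disc $G$ of Lemma \ref{lem:disjoint}(2) marks only
$\alpha$, and $\mu_\Delta^m\mu_E^{n+m}=\mu_E^n\mu_G^m$. Hence
\[
X[\Delta,\alpha][E,\gamma]=X[E,\gamma][G,\alpha].
\]
In every case the induction hypothesis gives $\nu_\Delta=\nu_E$.

\smallskip\noindent
\emph{Step 2: invariance under transports.}
Let $X$ and $X'$ differ by a transport. If both are irreducible there is
nothing to prove. Otherwise we may assume by symmetry that $X$ admits a
reduction. We show that $X'$ does too, and that $\nu(X)=\nu(X')$. This also
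shows that transports preserve irreducibility. Write the transport as in
\eqref{eq:transport}, and let $n$ be the weight of $\gamma$.

Suppose that $X$ has a contact $\alpha$ of weight zero. If $\alpha=\gamma$,
then $\gamma'$ has weight zero in $X'$ and $X/\gamma=X'/\gamma'$. If
$\alpha\ne\gamma$, then $X/\alpha$ and $X'/\alpha$ differ by a transport.

Suppose instead that $X$ has a reducing disc $E$. By repeated use of Lemma
\ref{lem:surgery} we may choose $E$ disjoint from $\Delta$. It is then a
reducing disc of $Y$ that does not mark $\gamma'$. If it does not mark $\gamma$
either, then it is a reducing disc of $X'$. For a contact $\alpha$ that it
marks, $X[E,\alpha]$ and $X'[E,\alpha]$ differ by a transport along $\Delta$.

Finally, let $E$ mark $\gamma$. Lemma \ref{lem:disjoint}(2), applied in $Y$,
gives a disc $G$ that marks $\gamma'$ and the second contact of $E$, if there
is one. It misses $\gamma$, so it is a reducing disc of $X'$. Since
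$\mu_G^n\mu_\Delta^n=\mu_E^n$, we have
\[
X'[G,\gamma']=X[E,\gamma].
\]
In every case the induction hypothesis gives $\nu(X)=\nu(X')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flype}]
If $D\approx D'$, then Propositions \ref{prop:dictflype} and \ref{prop:nu} give
$\nu(X)=\nu(X')$, so $X$ and $X'$ lie in the same transport class. The converse
follows from Proposition \ref{prop:dictflype}, because a transport is the
inverse of one operation (F) followed by another. Transports preserve the
multiset of weights, and reductions do not increase $\sum|n_i|$. So a drawing
of $X$ has the least number of crossings on the axis.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Recovering the refined Jones polynomial}\label{sub:W}

Let $D$ be a drawing of a chain with weights $n_1,\dots,n_k$. For
$I\subset\{1,\dots,k\}$ replace the columns indexed by $I$ by two horizontal
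arcs each, and the other columns by two vertical arcs each. Call the resulting
link $L_I$, and write $V$ for the Jones polynomial. The following consequence
of the skein relations of \cite{EL2} computes $W$ from the normal form.

\begin{lemma}\label{lem:W}
We have
\[
W_D(s,t)=\sum_{I}\frac{V(L_I)}{(-t^{1/2}-t^{-1/2})^{|I|}}
\prod_{i\in I}\bigl(1-(-s)^{n_i}\bigr)\prod_{i\notin I}(-s)^{n_i}.
\]
Consequently the knots $K_h(D)$ determine $W_D$.
\end{lemma}

\begin{proof}
For a symmetric union link diagram with $c$ components put
$w=W/(-s^{1/2}-s^{-1/2})^{c-1}$. The formulae of \cite[\S5.2]{EL2} say two
things. If there is no crossing on the axis, then
$w=V/(-t^{1/2}-t^{-1/2})^{c-1}$. At a crossing of sign $\pm1$ on the axis,
\[
w-w_{\mathrm{hor}}=(-s)^{\pm1}(w_{\mathrm{ver}}-w_{\mathrm{hor}}),
\]
where the subscripts denote the two smoothings. After one horizontal smoothing,
moves S1 remove the rest of a column. So the same identity holds for a whole
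column of weight $n$, with the factor $(-s)^n$. Expanding all columns gives the
formula.

The knot $K_h(D)$ is obtained by multiplying all weights by $h$. Since $W$
specializes to $V$ at $s=t$, we get $V(K_h(D))=W_D(t^h,t)$ for odd $h$. These
infinitely many values determine the Laurent polynomial $W_D$.
\end{proof}

\subsection{A pretzel knot}

We first give a test for flatness. A Fox $3$-colouring of the partial knot
assigns a colour to each site of a drawn chain. The two end points have the
same colour. Call a site \emph{neutral} if it has this colour.

\begin{lemma}\label{lem:colour}
The sites at the two ends of a flat string are both neutral or both not neutral.
\end{lemma}

\begin{proof}
Let $\bar C$ be the arc obtained by lifting all contacts. The colouring is a
homomorphism from $\pi_1(B\setminus\bar C,\infty)$ to the symmetric group $S_3$
that sends meridians to transpositions. The colour of a site is the image of a
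meridian at that site, joined to $\infty$ by a line in the wall parallel to the
$z$-axis. The group $\pi_1(\partial B\setminus\partial\bar C)$ is generated by
a meridian $m$ at an end point. Another path in the wall therefore conjugates
the colour by a power of the image of $m$, which does not affect neutrality. If
$e$ is flat, we slide the meridian along $e$, dragging the end of its path
across $\Phi$. This gives a meridian at the other site, with the same image and
again with a path in the wall.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(a)]
Let $T_0$ and $T_1$ be the following horizontal sums of three tangles. On the
left is a column of three crossings, and on the right is its mirror image. In
the middle, on the axis, $T_0$ has two horizontal arcs and $T_1$ has a column
of weight $1$. Stack along the axis, from top to bottom,
\[
T_0,\qquad\text{a column of weight }n,\qquad T_1,\qquad
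\text{a column of weight }-n .
\]
Close the stack by one arc on the left and one on the right. This gives a
symmetric union diagram $P_n$.

Follow its right half from the upper traversal. Each passage through a column
of three crossings exchanges the inner and outer positions. We meet in turn the
column of weight $n$, the middle crossing of $T_1$, the column of weight $-n$,
and the lower traversal. So $P_n$ is a drawing of a chain with weights
$(n,1,-n)$.

A column of three crossings carries any pair of Fox $3$-colours at its top to
the same pair at its bottom. In both right-hand columns we may thus colour the
inner ends $0$ and the outer ends $1$. This is a colouring of the partial knot,
and the five sites receive the colours $0,1,0,1,0$. By Lemma \ref{lem:colour}
no string is flat. For $n\ne0$ the chain is therefore reduced, and it is
$R(P_n)$. By Corollary \ref{cor:min}, no two of $P_2,P_4,P_6,\dots$ are
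symmetrically equivalent.

For even $n$, turning $T_1$ about the axis $n/2$ times cancels the columns of
weights $\pm n$. Hence $P_n\approx P_0$. The same argument gives
$K_h(P_n)=K_h(P_0)$ for all $h$, so the $W$-polynomials agree by Lemma
\ref{lem:W}. The partial knot does not depend on $n$.

The diagram $P_0$ shows $P(3,3,-3,-3,1)$, up to a mirror image that does not
affect the assertion. This knot is ribbon and has determinant $81$, so it is
not a torus knot. A Montesinos knot that is not a torus knot is hyperbolic
\cite{Oe}.
\end{proof}

\subsection{Whitehead doubles and connected sums}

\begin{lemma}\label{lem:rigid}
Let $X$ be a chain with non-zero weights and trivial partial knot. Suppose that
for no $i$ does a properly embedded disc in $B\setminus(e_{i-1}\cup e_i)$
separate $e_{i-1}$ from $e_i$. Then $X$ is irreducible, and every transport of
$X$ is congruent to $X$.
\end{lemma}

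\begin{proof}
A cut that marks $\gamma_i$ once and misses $e_{i-1}\cup e_i$ separates these
two strings. Hence there is no reducing disc. For the same reason, in a
transport \eqref{eq:transport} the second mark of $\Delta$ lies on a string
adjacent to $\gamma$.

One side of $\Delta$ then meets $Y$ only in half of $\gamma$, half of
$\gamma'$, and the string $e$ between them. The knot type of $e$ in this ball
is a summand of the partial knot, so $e$ is unknotted. It is therefore parallel
to any arc in the boundary of the ball that joins its ends. We can take such an
arc in the wall, avoiding the two half-contacts, so $e$ is flat. By Lemma
\ref{lem:disjoint}(1) and the proof of Proposition \ref{prop:dictflype}, both
reductions of $Y$ along $\Delta$ equal the result of merging along $e$.
\end{proof}

Let $J$ be a non-empty connected sum of trefoils. Thicken a properly embedded
arc of knot type $J$ to a band. Its two long sides, joined by one short side of
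weight $n\ne0$, form a chain $H(J;n)$. To define $H(J;n_1,\dots,n_k)$, place
the chains $H(J;n_i)$ in disjoint half-balls along the wall. Join each to the
next by an arc in the wall, and lift the joining arcs. Drawing this chain gives
a connected sum of drawings of the $H(J;n_i)$.

\begin{proposition}\label{prop:H}
If drawings of $H(J;n_1,\dots,n_k)$ and $H(J';n'_1,\dots,n'_l)$ are flype
equivalent, then $J'$ is $J$ or its mirror image $J^*$, and the two sequences
of weights agree up to reversal.
\end{proposition}

\begin{proof}
Once $\gamma_i$ is lifted, the $i$-th band can be retracted. Thus the partial
knot is trivial. Let $g$ denote the genus of the knot obtained by closing an
arc in the wall. The same retraction shows that
\[
g(e_{i-1}\cup\gamma_i\cup e_i)=g(e_{i-1})+g(e_i)-2g(J).
\]
If a disc separated $e_{i-1}$ from $e_i$, then the knot type of each string
could be confined to a small ball on its own side. Their connected sum would be
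a summand of the knot type of $e_{i-1}\cup\gamma_i\cup e_i$. This contradicts
the additivity of the genus. So Lemma \ref{lem:rigid} applies, and by Theorem
\ref{thm:flype} the two chains are congruent. Their first and last strings have
knot type $J$ and $J'$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(b)]
Take a symmetric diagram of $J\mathbin\sharp J^*$ with no crossings on the
axis. It has writhe zero. Double it in the plane, and at one traversal replace
the two parallel strands by a column of weight $n$. This is a drawing of
$H(J;n)$. Its knot is an untwisted satellite of $J\mathbin\sharp J^*$ whose
pattern depends only on $n$. For $n=2$ it is a Whitehead double, which has
genus one and is therefore prime.

For $1\le a\le N$ let $J_a$ be the sum of $a$ right-handed and $2N-a$
left-handed trefoils. These knots are distinct, even up to mirror image. By
Proposition \ref{prop:H}, no two of the $H(J_a;2)$ have flype equivalent
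drawings. But $J_a\mathbin\sharp J_a^*$ does not depend on $a$. So these
drawings have the same knot $K_h$ for every $h$, and in particular they
represent the same knot $K_1$. Their partial knots are trivial, and their
$W$-polynomials agree by Lemma \ref{lem:W}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
For even $n$ let $Q_n$ be a drawing of $H(3_1;n)$, based at the initial point
of the chain and oriented into the right half there. The connected sums
$Q_2\mathbin\sharp Q_4\mathbin\sharp Q_6$ and
$Q_4\mathbin\sharp Q_2\mathbin\sharp Q_6$ are drawings of $H(3_1;2,4,6)$ and
$H(3_1;4,2,6)$. By Proposition \ref{prop:H} they are not flype equivalent.
\end{proof}

\end{document}
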